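# Ward–Takahashi identity and a proof of dynamical mass generation in a four-dimensional lattice gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a fermion condensate gives mass to an Abelian gauge boson in a four-dimensional theory containing only fermions and gauge fields. The theory is a lattice version of the Jackiw–Johnson model. The axial U(1) symmetry of massless staggered fermions is gauged with coupling $g$, and the fermions are bound by a U(N) force at infinite coupling. We solve the Ward–Takahashi identity with composite sources exactly and treat the resulting composite theory by a convergent expansion. For large finite $N$ divisible by 8, and $N^{-3/2}\ln N\lesssim g\lesssim N^{-1/2}$, every gauge-invariant channel has a mass gap. We obtain the gauge boson mass, the decay constant $F_\pi$, the condensate and the position of the composite scalar peak, each with an error bound. For the U(1) lattice Higgs model, the same expansion lowers the Higgs coupling known to guarantee a gap from $\beta/\ln\beta$ to order $\beta^{1/4}(\ln\beta)^{1/2}$, and it determines the gap.

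## I. Introduction

A gauge boson can be massive without an elementary Higgs field, provided that a bound state supplies its longitudinal component. This possibility underlies technicolor and related models. Establishing it is difficult, because the binding and the mass generation must be controlled together.

Schwinger traced such a mass to a pole in the vacuum polarization and exhibited it in two dimensions [1]. Jackiw and Johnson [2] and Cornwall and Norton [3] proposed four-dimensional Abelian examples. Shen and Kuang [4] studied these with Ward–Takahashi identities containing composite fields, and with a matching condition between the elementary and composite descriptions. They obtained $m_A^2=\frac14g^2F_\pi^2$, together with values of $F_\pi$ and of the composite Higgs mass. Hashimoto [5] gave a related Higgs mass formula for the gauged Nambu–Jona-Lasinio model. These calculations rest on an approximate self-energy, such as the power law of the platform approximation, and they carry no error estimate. Moreover, the masses in [4] are read from vertices at zero momentum, which does not establish a gap in the spectrum.

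On the lattice, the dynamical Higgs mechanism has been studied in strong-coupling approximations [6] and by simulation [7]. Breaking of a *global* chiral symmetry at strong coupling was proved by Salmhofer and Seiler [8]. The proofs of a Higgs-phase mass gap known to us all start from an elementary scalar. They are due to Osterwalder and Seiler [9], to Balaban, Brydges, Imbrie and Jaffe [10], and to Chatterjee and Yakir [11].

In this paper we give what is, to our knowledge, the first proof of the dynamical Higgs mechanism in four dimensions. We use an axial model, since the Vafa–Witten argument [12] stands against breaking a vector symmetry like that of [3]. Our main result is the following. For every $g_0>0$ there are constants $C$ and $N_0$ such that, if $N\ge N_0$ is a multiple of 8 and

$$CN^{-3/2}\ln N\le g\le g_0N^{-1/2},\tag{1}$$

the model has an infinite-volume limit whose mass gap $m$, in lattice units, obeys

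$$4\sinh^2\frac m2=\frac7{12}\,g^2N\left[1+O\!\left(N^{-1/2}+g^{-1}N^{-3/2}\right)\right].\tag{2}$$

No symmetry breaking is assumed and no equation is truncated. The range (1) allows $m$ to be far below the cutoff.

In Sec. II we derive the Ward–Takahashi identity and an exact matching condition. We then construct the expansion that replaces the platform approximation and extract the mass spectrum. As in [10,11], we expand about a massive Gaussian field. Our main technical step is to treat link and plaquette variables jointly, so that their covariance is an orthogonal projection. This accommodates the complex weights produced by the fermions, and it keeps the expansion convergent at small mass. In Sec. III we apply the result to the model of [11]. Section IV contains our conclusions.

## II. The Lattice Jackiw–Johnson Model

### A. Ward–Takahashi Identity

We work on a periodic lattice of even side $L$ in $D=4$ dimensions, with time $x_0=t$. The parity of a site is written $(-1)^x$. Each link $\ell=(x,y)$ is oriented from its even end $x$ to its odd end $y$. The curl $(d\vartheta)_p$ of a link field is then its alternating sum around the plaquette $p$. For masses and momenta we write $\hat m=2\sinh(m/2)$ and $\hat k_\mu=2\sin(k_\mu/2)$.

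The fields are Grassmann variables $\chi_x,\bar\chi_x$ with $N=8n$ colors, matrices $U_\ell\in U(N)$ with Haar measure, and an Abelian field $\vartheta_\ell=2gA_\ell$. The action is

$$S=\frac12\sum_{\ell}\eta_\ell\,e^{i\vartheta_\ell/2}\left(\bar\chi_xU_\ell\chi_y-\bar\chi_yU_\ell^\dagger\chi_x\right)+in\sum_\ell\vartheta_\ell+\beta\sum_p\left[1-\cos(d\vartheta)_p\right],\tag{3}$$

where $\eta_\ell=\pm1$ are the staggered signs and $\beta=1/(4g^2)$. The weight $e^{-S}$ is unchanged by $(U_\ell,\vartheta_\ell)\to(-U_\ell,\vartheta_\ell+2\pi)$, so the Abelian field is compact.

The local axial transformation is

$$(\chi_x,\bar\chi_x)\to e^{i(-1)^x\Lambda_x}(\chi_x,\bar\chi_x),\qquad\vartheta_\ell\to\vartheta_\ell+2(\Lambda_y-\Lambda_x).\tag{4}$$

It preserves the first and last terms of (3). The Grassmann measure acquires the factor $\exp[-2iN\sum_x(-1)^x\Lambda_x]$. Since eight links meet at each site, the middle term of (3) supplies the inverse factor. With this local counterterm the theory is exactly gauge invariant. The composite field $\sigma_x=\bar\chi_x\chi_x$ has axial charge $\pm2$, so a bare mass term is forbidden.

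Add a source $\sum_xK_x\sigma_x$ to $-S$. Let $Z_F[\vartheta,K]$ be the integral over $U,\chi,\bar\chi$, with the plaquette term omitted. The one-link integral of Rossi and Wolff [13] gives

$$\int dU\,e^{-\frac12\eta e^{i\vartheta/2}(\bar\chi_xU\chi_y-\bar\chi_yU^\dagger\chi_x)}=\sum_{k=0}^N\frac{(N-k)!}{N!\,k!}\left(\tfrac14e^{i\vartheta}\sigma_x\sigma_y\right)^k.\tag{5}$$

The Grassmann integral selects the power $\sigma_x^N$ at each site. A term of $Z_F$ containing $\prod_\ell e^{i(k_\ell-n)\vartheta_\ell}\prod_xK_x^{j_x}$ therefore has $\sum_{\ell\ni x}(k_\ell-n)+j_x=0$. Hence

$$\Big(\sum_{\ell\ni x}\frac1i\frac{\partial}{\partial\vartheta_\ell}+K_x\frac{\partial}{\partial K_x}\Big)Z_F[\vartheta,K]=0.\tag{6}$$

Equation (6) is the lattice Ward–Takahashi identity with a composite source.

### B. Matching Condition

For a polynomial $F$ and any $v>0$, the coefficient of $\sigma^N$ in $F(\sigma)$ is

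$$v^{-N}\int_{-\pi}^{\pi}\frac{d\phi}{2\pi}\,e^{-iN\phi}F(ve^{i\phi}).\tag{7}$$

This is the usual strong-coupling bosonization [14]. We choose $v^2=28n^2=7N^2/16$ and write $e^{-iN\sum_x\phi_x}=\prod_\ell e^{-in(\phi_x+\phi_y)}$. The integrand then depends only on $K_xe^{i\phi_x}$ and on

$$\theta_\ell=\vartheta_\ell+\phi_x+\phi_y,$$

and integration over $\phi$ solves (6). Since $d\theta=d\vartheta$, the full partition function at $K=0$ is

$$Z\propto\int_{-\pi}^{\pi}\prod_\ell d\theta_\ell\,w(\theta_\ell)\prod_pe^{\beta[\cos(d\theta)_p-1]},\tag{8}$$

where

$$w(\theta)=\frac1{\sqrt{2\pi\kappa}}\sum_{j=-n}^{7n}P(j)e^{ij\theta},\qquad P(u)=\frac{\Gamma(7n-u+1)\,n!}{(7n)!\,\Gamma(n+u+1)}(7n^2)^u,\qquad\kappa=\frac{7N}{48}.\tag{9}$$

The composite Goldstone field $\phi$ has been absorbed into the gauge field. Note that $w$ is complex.

The matching condition between the two descriptions is the exact substitution

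$$\mathcal O_\ell\equiv\sigma_xe^{i\vartheta_\ell}\sigma_y\ \longleftrightarrow\ v^2e^{i\theta_\ell},\tag{10}$$

which holds in all correlation functions of the $\mathcal O_\ell$.

More generally, call a *local observable* any gauge-invariant polynomial in $\chi$, $\bar\chi$ and the entries of $e^{\pm i\vartheta/2}U$ and $e^{\pm i\vartheta/2}U^\dagger$. Integrate over $U$ on a finite set $S_0$ of links covering its support. The result is a color singlet at every site. It is therefore a polynomial in the $\sigma_x$, because the exterior powers of $\mathbb C^N$ are irreducible and inequivalent. By invariance under (4), it becomes a function of $\theta$ alone after (7) is applied. Thus inserting a local observable replaces $\prod_{\ell\in S_0}w(\theta_\ell)$ in (8) by a trigonometric polynomial in the same variables.

We next show that $w$ is close to a Gaussian. In one-variable estimates $x$ and $y$ denote real numbers, and $C,c$ denote positive constants. For large $N$ and $\zeta=x+iy$,

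$$\left|w(\zeta/\sqrt\kappa)-e^{-\zeta^2/2}\right|\le C\epsilon\,e^{-cx^2}\qquad(|x|\le\pi\sqrt\kappa,\ |y|\le1),\tag{11}$$

with $\epsilon=\kappa^{-1/2}$.

To prove this, put $\theta=\zeta/\sqrt\kappa$ and $R=\lfloor c_1n\rfloor+\frac12$, with $c_1$ small. Since $1/\kappa=1/n-1/(7n)$, Stirling's formula gives, for complex $|u|\le2R$,

$$\ln P(u)=-\frac{u^2}{2\kappa}+O\Big(\frac{|u|}n+\frac{|u|^3}{n^2}\Big).$$

For small $c_1$ the remainder is bounded both by $C+|u|^2/8\kappa$ and by $C\epsilon e^{|u|^2/8\kappa}$. With $u=u_1+iu_2$, it follows that

$$\left|P(u)-e^{-u^2/2\kappa}\right|\le C\epsilon\,e^{(3u_2^2-u_1^2)/4\kappa}.\tag{12}$$

Consider first the terms of (9) with $|j|>R$. The ratio $P(j+1)/P(j)=7n^2/[(7n-j)(n+j+1)]$ shows that $P$ rises until $j=-1$, then falls, and rises again near $j=7n$. These terms are thus bounded by the largest of $P(\pm\lfloor R\rfloor)$ and $P(7n)$. The first two are $O(e^{-cn})$ by (12). So is the third, because

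$$\ln P(7n)=(14-8\ln8)\,n+O(\ln n),\qquad8\ln8>16.$$

As $|e^{ij\theta}|\le e^{C\sqrt n}$, these terms sum to $O(e^{-cn})$.

The remaining sum is the integral of $P(u)e^{iu\theta}/(e^{2\pi iu}-1)$ around the square with corners $\pm R\pm iR$. The kernel $1/(e^{2\pi iu}-1)$ equals $-1$ on the upper half of this contour and $0$ on the lower half, up to $O(e^{-2\pi|u_2|})$. By (12) and $|\mathrm{Re}\,\theta|\le\pi$, the integrand of the error is at most $C\exp(-u_1^2/4\kappa-2|u_2|+R/\sqrt\kappa)$. The sum is therefore

$$\int_{-R}^RP(u)e^{iu\theta}du+O(e^{-cn}).$$

The Gaussian part of $P$ contributes $\sqrt{2\pi\kappa}\,e^{-\zeta^2/2}+O(e^{-cn})$ to this integral. For the difference, shift the contour to $u_2=c_2\sqrt\kappa\,x$, where $c_2\le\frac12$ is so small that $|u_2|\le R/4$. By (12), the vertical sides give $O(e^{-cn})$ and the horizontal side gives at most $C\epsilon\sqrt\kappa\,e^{-c_2x^2/2}$. Since $x^2\le\pi^2\kappa$, all terms $O(e^{-cn})$ can be absorbed in the right side of (11). This proves (11).

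### C. Convergent Expansion

We now treat (8) in any dimension $D\ge2$. We assume only that $w$ is entire and $2\pi$-periodic, has nonnegative Fourier coefficients, and satisfies (11) with some $\kappa^{-1}\le\epsilon\le1$. Define

$$M^2=\frac\kappa\beta,\qquad\delta=\epsilon\Big(1+\frac{\sqrt\beta}\kappa\Big),\qquad\mathcal L=\ln\Big(2+\frac1M\Big),\tag{13}$$

and suppose that

$$M\le M_0,\qquad\delta\mathcal L\le c_*.\tag{14}$$

Here $M_0$ is arbitrary and $c_*$ is sufficiently small. Constants depend only on $D$, $M_0$ and the constants in (11), and never on $L$. Condition (14) implies that $\kappa$ is large and that $1\le\kappa/M_0^2\le\beta\le\kappa^4$.

*The Gaussian measure.* Put $x_*=\pi\sqrt\kappa$ and

$$h(\zeta)=(2\pi)^{-1/2}\int_{-x_*}^{x_*}e^{-(\zeta-s)^2/2}ds.$$

The translates of $h$ by multiples of $2x_*$ sum to one. We may therefore extend each integral in (8) to the real line by inserting $h(\sqrt\kappa\,\theta_\ell)$.

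Let $a,b$ run over *cells*, meaning links and plaquettes. Define a field $\Phi$ on cells by

$$\Phi_\ell=\psi_\ell=\sqrt\kappa\,\theta_\ell,\qquad\Phi_p=(d\psi)_p/M.$$

Let $\mathbb E$ be the normalized Gaussian average with weight $e^{-\|\Phi\|^2/2}$ on the subspace of such fields. Its covariance $\Pi$ is the orthogonal projection onto that subspace. Up to a constant, $Z$ equals

$$\Xi=\mathbb E\prod_a\left[1+f_a(\Phi_a)\right],\tag{15}$$

where, with $q(s)=\frac12s^2-1+\cos s$,

$$f_\ell(\zeta)=h(\zeta)\,w(\zeta/\sqrt\kappa)\,e^{\zeta^2/2}-1,\qquad f_p(\zeta)=e^{\beta q(\zeta/\sqrt\beta)}-1.\tag{16}$$

Put $\mathcal R=(-\Delta+M^2)^{-1}$. The link–link, plaquette–link and plaquette–plaquette blocks of $\Pi$ are, respectively,

$$(1+d^*d/M^2)^{-1}=1-d^*d\,\mathcal R,\qquad M\,d\mathcal R,\qquad d\mathcal Rd^*.\tag{17}$$

For $\hat\mu^2=(1-\delta')M^2$ with $0<\delta'\le1$, they satisfy

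$$\|\Pi\|_\mu\equiv\sup_a\sum_b|\Pi_{ab}|\,e^{\mu|t_a-t_b|}\le C\Big(\mathcal L+\frac1{\delta'}\Big).\tag{18}$$

It suffices to prove this on the infinite lattice, since periodization preserves the bound. Write $\mathcal R=\int_0^\infty e^{s\Delta-sM^2}ds$. In each direction, the heat kernel is the law of the difference of two Poisson variables of mean $s$. Multiplication by $e^{\pm\mu t}$ changes the two means in the time direction to $se^{\mu}$ and $se^{-\mu}$, and gives an overall factor $e^{s\hat\mu^2}$.

A Poisson law of mean at least $s$ is unimodal, with maximum at most $C\min(1,s^{-1/2})$. One lattice difference thus costs a factor $C[\min(1,s^{-1/2})+\mu]$ in the weighted $\ell^1$ norm. For two differences, split $e^{s\Delta}$ into two equal factors. As $\mu\le M$, we get

$$\|\Pi\|_\mu\le1+C\int_0^\infty\left[\min(1,s^{-1})+M^2\right]e^{-\delta'M^2s}ds,$$

which gives (18).

*Bounds on the vertices.* There is a constant $0<\omega<\frac12$ with the following property. Put $\gamma=\omega/(8D)$ and $\rho=\frac\gamma4(1+\sqrt\beta/\kappa)^{-1}$. Then, for all real $x$,

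$$\sup_{|\zeta-x|\le1}|f_\ell(\zeta)|\le C\epsilon\,e^{(1-\omega)x^2/2},\tag{19a}$$

$$\sup_{|\zeta-x|\le\rho}|f_p(\zeta)|\le\frac C\beta e^{(1-\omega)x^2/2}+Ce^{-\gamma\kappa}e^{(1+\gamma M^2)x^2/2}.\tag{19b}$$

For (19a) it is enough to show that $|hw-e^{-\zeta^2/2}|\le C\epsilon e^{-cx^2}$ for all $\zeta=x+iy$ with $|y|\le1$. There are three regions.

- If $|x|\le x_*$, use (11) and $|1-h|\,e^{-x^2/2}\le Ce^{-(x_*-|x|)^2/2-x^2/2}\le Ce^{-x_*^2/4}$.
- If $x_*\le|x|\le\frac32x_*$, periodicity and (11) give $|w|\le Ce^{-cx_*^2}$.
- If $|x|\ge\frac32x_*$, then $|w|\le C$ and $|h|\le Ce^{-x^2/18}$.

In each case the bound follows from $e^{-cx_*^2}\le C/\kappa\le C\epsilon$. We take $\omega$ small enough that (19a) survives multiplication of its left side by $(1+|x|)^6$.

For (19b), Taylor's formula gives, when $|\zeta-x|\le1$,

$$\mathrm{Re}\,\beta q(\zeta/\sqrt\beta)\le\beta q(x/\sqrt\beta)+2|x||\zeta-x|+C.$$

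If $|x|\le\pi\sqrt\beta$, we also have

$$\beta q(x/\sqrt\beta)\le\Big(\frac12-\frac2{\pi^2}\Big)x^2,\qquad|\beta q(\zeta/\sqrt\beta)|\le\frac{C(1+x^4)}\beta.$$

These give the first term of (19b), even on the disc of radius one. If $|x|\ge\pi\sqrt\beta$, use $q(s)\le s^2/2$. Both $2\rho|x|$ and $\gamma\kappa$ are then at most $\gamma M^2x^2/4$, which gives the second term. That term accounts for vortices.

*Stability.* Let $Y$ be a set of cells. Let $Q$ be a diagonal matrix on $Y$, equal to $1+\gamma M^2$ on $j$ of the plaquettes and to $1-\omega$ on all other cells. Let $s$ be a positive semidefinite matrix on $Y$ with unit diagonal, and let $\mathbb E_s$ be the Gaussian average with covariance $s_{ab}\Pi_{ab}$. Then

$$\mathbb E_s\,e^{\frac12(\Phi,Q\Phi)}\le C^{|Y|}M^{-j}.\tag{20}$$

To see this, note that $\|d\|^2\le4D$. On the range of $\Pi$ we therefore have

$$(\Phi,Q\Phi)\le\|\Phi\|^2-\omega\|\psi\|^2+\gamma\|d\psi\|^2\le\|\Phi\|^2-\tfrac\omega2\|\psi\|^2\le(1-cM^2)\|\Phi\|^2.$$

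Hence $Q^{1/2}\Pi Q^{1/2}\le1-cM^2$. By the Schur product theorem, the same bound holds for the matrix $\mathcal A_{ab}=s_{ab}(Q^{1/2}\Pi Q^{1/2})_{ab}$.

Deleting the $j$ special plaquettes leaves a submatrix bounded by $1-\omega$, since $\Pi\le1$. By eigenvalue interlacing, at most $j$ eigenvalues of $\mathcal A$ exceed $1-\omega$. The left side of (20) is $\det(1-\mathcal A)^{-1/2}$, so (20) follows.

*The polymer gas.* Expand the product in (15) and apply the forest formula of Brydges, Kennedy, Abdesselam and Rivasseau [15] to each term. This writes $\Xi$ as a sum over families of disjoint nonempty sets $Y$ of cells, called polymers. A family has weight $\prod z(Y)$, where

$$z(Y)=\sum_T\prod_{ab\in T}\Pi_{ab}\int_{[0,1]^T}ds\;\mathbb E_{s^T}\prod_{a\in Y}f_a^{(d_a)}(\Phi_a).\tag{21}$$

Here $T$ runs over the trees on $Y$, and $d_a$ is the degree of $a$ in $T$. The matrix $s^T$ has unit diagonal, and $s^T_{ab}$ is the smallest parameter on the path from $a$ to $b$. It is positive semidefinite [15]. The growth of the $f_a$ is harmless: a smooth cutoff can be inserted and then removed by dominated convergence, using (20).

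Put $(\epsilon_a,\rho_a)=(\epsilon,1)$ for links and $(1/\beta,\rho)$ for plaquettes. Since $\beta\le\kappa^4$, we have $e^{-\gamma\kappa}/M\le C/\beta$. Cauchy's inequality, (19) and (20) then give

$$|z(Y)|\le\sum_T\prod_{ab\in T}|\Pi_{ab}|\prod_{a\in Y}C\epsilon_a\,d_a!\,\rho_a^{-d_a}.\tag{22}$$

For both kinds of cell, $\epsilon_a/\rho_a\le C\epsilon$. If $|Y|=k$, then $\sum_a\max(d_a-1,0)\le k$, even when two further derivatives act on the vertices. Therefore

$$\prod_a\epsilon_a\rho_a^{-d_a}\le(C\epsilon/\rho)^k\le(C\delta)^k.$$

For $k\ge2$ there are $(k-2)!/\prod_a(d_a-1)!$ labelled trees with given degrees, and at most $4^k$ degree sequences. It follows that $\sum_T\prod_a(d_a+2)!\le C^k(k-1)!$. The factorial cancels when the sum over sets $Y\ni a$ is written as a sum over labelled cells.

Let $\tau(Y)$ be the extent of $Y$ in time. Summing over cells from the leaves of $T$ inward, we obtain

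$$\sum_{Y\ni a}|z(Y)|\,e^{|Y|+\mu\tau(Y)}\le\sum_{k\ge1}(C\delta)^k\|\Pi\|_\mu^{k-1}\le C_2\delta.\tag{23}$$

In the last step we used (18) with $\delta'=C_1\delta$, choosing first $C_1$ large and then $c_*$ small. The argument applies to any entire vertices obeying (19), even if they vary from link to link. We take the constant in (19a) large enough to cover the modified vertices used below.

We now use the theorem of Kotecký and Preiss [16]. It states that if the left side of (23) is at most one for every $a$, then $\Xi\ne0$ and

$$\ln\Xi=\sum_{\mathcal C}\varphi(\mathcal C),\qquad\sum_{\mathcal C\ni a}|\varphi(\mathcal C)|\,e^{\mu\sum_{Y\in\mathcal C}\tau(Y)}\le1.\tag{24}$$

The clusters $\mathcal C$ are families of polymers connected by overlaps, and $\mathcal C\ni a$ means that one of their polymers contains $a$. Each $\varphi(\mathcal C)$ depends analytically on the activities in $\mathcal C$ alone, and vanishes when they do.

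*Decay of correlations.* By Sec. II B, a local observable is a finite sum of replacements $w(\theta_\ell)\to e^{ij_\ell\theta_\ell}$ on its support. Each replacement is generated by using $w+y_\ell e^{ij_\ell\theta_\ell}$ and differentiating at $y=0$. Since $|h|\le C(\kappa)e^{-x^2/4}$ in the strip, (19a) holds for $y$ in a polydisc independent of $L$.

Take two observables at time distance $t$, with parameters $y$ and $y'$. The combination

$$\ln\Xi(y,y')-\ln\Xi(y,0)-\ln\Xi(0,y')+\ln\Xi(0,0)$$

contains only clusters that meet both supports. By (24) it is $O(e^{-\mu t})$, while $\Xi(y,0)/\Xi(0,0)$ and $\Xi(0,y')/\Xi(0,0)$ are bounded. Cauchy's inequality then shows that the connected correlation is $O(e^{-\mu t})$.

The same estimates hold along every axis, so clusters of large diameter are negligible uniformly in $L$. Each fixed activity converges as $L\to\infty$, because $\Pi$ does. The infinite-volume limit therefore exists. Define the mass gap $m$ as the supremum of the decay rates common to all connected correlations of local observables. We have shown that

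$$\hat m^2\ge(1-C_1\delta)M^2.\tag{25}$$

In particular, no gauge-invariant channel contains a massless photon or Goldstone boson.

### D. Mass Spectrum

*The propagator.* Let $B(\psi)$ be a trigonometric polynomial in $\theta=\psi/\sqrt\kappa$, and put $r(\zeta)=B(\zeta)-\zeta$. Assume that

$$\overline{B(-x)}=-B(x),\qquad|r(x+iy)|\le C\epsilon(1+|x|)^3\quad(|y|\le1).\tag{26}$$

In the fermion theory we take

$$B_\ell=-i\sqrt\kappa\,(\mathcal O_\ell/v^2-1),$$

which satisfies (26) by (10). It is a gauge-invariant interpolating field for the gauge boson. Define

$$W(\xi,\xi')=\ln\mathbb E\prod_a[1+f_a(\Phi_a+\xi_a)]\prod_\ell[1+\xi'_\ell\,r(\Phi_\ell+\xi_\ell)].$$

For Gaussian averages, $\mathbb E\,e^{(J,\Phi)}F(\Phi)=e^{(J,\Pi J)/2}\,\mathbb EF(\Phi+\Pi J)$. Differentiating twice gives, for sources $J,J'$ on links,

$$\langle(J,B);(J',B)\rangle=(J,\Pi J')+W''\big[(\Pi J,J),(\Pi J',J')\big]+\sum_\ell J_\ell J'_\ell\langle r_\ell^2\rangle.\tag{27}$$

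Here the semicolon denotes the connected part, and $W''$ is the Hessian of $W$ at the origin.

The function $(1+f_\ell)r$ obeys (19a), and the proof of (23) allowed two additional derivatives. So (23) remains true when $|z(Y)|$ is replaced by the sum of the absolute values of $z(Y)$ and all its first and second derivatives at the origin.

Replace each activity by its quadratic Taylor polynomial in $(\xi,\xi')$, which does not change $W''$. Then multiply all activities by a complex number $\varrho$. The bound (24) holds for $(\xi,\xi')$ in the unit polydisc and $|\varrho|\le1/(C_2\delta)$. By the Schwarz lemma, the sum of the clusters containing $a$ is at most $C_2\delta$ at $\varrho=1$.

Only these clusters depend on the variables at $a$. Apply Cauchy's inequality in one such variable and in an arbitrary direction of unit supremum norm. It shows that every row of $W''$ has $\ell^1$ norm at most $4C_2\delta$. Since $W''$ is symmetric, its operator norm obeys the same bound.

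The first derivatives of $W$ are likewise $O(\delta)$. Using $r^2$ in place of $r$ gives $\langle r_\ell^2\rangle=O(\delta)$. We also get $|\langle B_\ell\rangle|\le C\delta(1+\|\Pi\|_0)\le C$.

Since $\|\Pi\|\le1$, the last two terms of (27) have operator norm $O(\delta)$. Restore the usual orientation of links by setting $B_\mu(x)=(-1)^xB_\ell$, where $\ell$ joins $x$ to $x+e_\mu$. The connected two-point function of $B_\mu$ is translation invariant and summable. By (17), its Fourier transform is

$$\tilde G_{\mu\nu}(k)=\frac{M^2\delta_{\mu\nu}+\hat k_\mu\hat k_\nu}{\hat k^2+M^2}+O(\delta),\qquad\text{uniformly in }k.\tag{28}$$

*Reflection positivity.* To pass from (28) to the spectrum we adapt the argument of [9] to our complex weight. Let a prime denote the reflection $t\to-1-t$ of sites and unoriented links. Let $\Theta$ be the antilinear multiplicative map with $\Theta e^{i\theta_\ell}=e^{i\theta_{\ell'}}$, acting in the same way on $\vartheta$ and $\phi$.

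Write $\theta_\ell=\vartheta_\ell+\phi_x+\phi_y$ again, and choose the gauge $\vartheta=0$ on the links that cross the two reflection planes of the torus. The Fourier coefficients of $w$ are real, so $\Theta$ exchanges the weights of the two halves. The factors joining the halves are

$$w(\phi_x+\phi_{x'})\qquad\text{and}\qquad e^{\beta\cos(\vartheta_\ell+\vartheta_{\ell'})}.$$

Their Fourier series are sums of terms $H\,\Theta H$ with nonnegative coefficients, where $H$ depends on one half only. The integral of any such product is $|\int H|^2$. Hence $\langle F\,\Theta F\rangle\ge0$ for every trigonometric polynomial $F(\theta)$ supported at $t\ge0$.

*The vector and scalar channels.* Consider

$$X^V_t(\mathbf x)=B_1(t,\mathbf x),\qquad X^S_t(\mathbf x)=\frac{(-1)^{\mathbf x}}{\sqrt{D-1}}\sum_{i=1}^{D-1}B_i(t,\mathbf x).$$

In the fermion theory, $\sum_{\mathbf x}X_t^S$ is the sum of $\mathcal O_\ell$ over the links of a time slice, up to constants and the staggered factor $(-1)^t$. It is the lattice form of the squared modulus of the composite Higgs field.

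In either channel let $G(t)=\sum_{\mathbf x}\langle X_0(\mathbf 0);X_t(\mathbf x)\rangle$. Equation (28) gives

$$\tilde G(k_0)=\frac{\hat E^2}{\hat k_0^2+\hat E^2}+O(\delta),\qquad\hat E_V^2=M^2,\qquad\hat E_S^2=M^2+4(D-1).\tag{29}$$

By (26), $\Theta X_t=X_{-1-t}$ in both channels. Average $X$ over a spatial box and subtract its mean. Reflection positivity makes the resulting correlation a positive semidefinite Hankel sequence. By Hamburger's theorem it is the moment sequence of a positive measure, and its decay confines that measure to $|\lambda|\le e^{-m}$. Letting the box grow, we obtain

$$G(t+1)=\int_{|\lambda|\le e^{-m}}\lambda^t\,d\nu(\lambda),\qquad t\ge0,\quad\nu\ge0.\tag{30}$$

Put $\lambda_0=e^{-E}$. The main term of (29) corresponds to a point mass at $\lambda_0$, of weight $\lambda_0(1-\lambda_0)/(1+\lambda_0)$. Define

$$a_0(\lambda)=\frac{\sqrt{1-\lambda_0^2}}{1-\lambda_0\lambda},\qquad b_0(\lambda)=\frac{\lambda-\lambda_0}{1-\lambda_0\lambda}.$$

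The Taylor coefficients of $a_0$ form a unit vector in $\ell^2$. So do those of $a_0b_0$, since $|b_0|=1$ on the unit circle. Test (29) on these vectors and their time reflections. For the spectral measure $d\nu'=a_0^2\,d\nu$ of the time-smeared field, this gives

$$\int d\nu'=\frac{\lambda_0}{(1+\lambda_0)^2}+O(\delta),\qquad\int b_0\,d\nu'=O(\delta),\qquad\int b_0^2\,d\nu'=O(\delta).\tag{31}$$

The total weight is bounded below, because $E$ is bounded above.

The function $b_0$ is increasing on $[-1,1]$, and for small $|b_0|$ we have $-\ln\lambda=E[1+O(|b_0|)]$. By the second relation in (31), the top of the support of $\nu$ has $b_0\ge-C\delta$. Let $m_A$ be the corresponding lowest energy in the vector channel. Then $m\le m_A\le E_V(1+C\delta)$, and (25) gives

$$(1-C\delta)M^2\le\hat m^2\le\hat m_A^2\le(1+C\delta)M^2.\tag{32}$$

The third relation in (31) and Chebyshev's inequality show that each channel is dominated by a narrow peak. All but a fraction $O(\delta^{1/3})$ of $\nu'$ lies at energies $E[1+O(\delta^{1/3})]$. We write $m_\sigma$ for an energy in this window in the scalar channel.

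*Results for the fermion theory.* For the action (3), $M^2=4g^2\kappa=\frac7{12}g^2N$, and $\delta$ is of order $N^{-1/2}+g^{-1}N^{-3/2}$. In the range (1) we have $\mathcal L\le C\ln N$, so (14) holds.

The field $B_\mu/M$ equals the unitary-gauge field $A_\mu$ to linear order. Following the normalization of [4], we define $F_\pi$ by its inverse propagator at zero momentum:

$$\tfrac14g^2F_\pi^2\equiv M^2/\tilde G_{11}(0).$$

Equations (10) and (28)–(32), together with $|\langle B_\ell\rangle|\le C$, now give

$$\hat m_A^2=\tfrac7{12}\,g^2N\,[1+O(\delta)],\tag{33a}$$

$$F_\pi^2=\tfrac73\,N\,[1+O(\delta)],\tag{33b}$$

$$\hat m_\sigma^2=\left(12+\tfrac7{12}g^2N\right)[1+O(\delta^{1/3})],\tag{33c}$$

$$\langle\sigma_xe^{i\vartheta_\ell}\sigma_y\rangle=\tfrac7{16}N^2\,[1+O(N^{-1/2})].\tag{33d}$$

Equation (32) also proves (2).

Combining (33a) and (33b), we find

$$\hat m_A^2=\tfrac14g^2F_\pi^2\,[1+O(\delta)].$$

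In [4] this relation connects two zero-momentum quantities. Here its left side is the actual threshold of the spectrum, and the error is bounded. At $g=0$ the leading terms of (33c) and (33d) reduce to $\cosh m_\sigma=7$ and $v=\sqrt7N/4$, the known large-$N$ strong-coupling values [14].

## III. The Abelian Higgs Model

In unitary gauge, the compact U(1) theory with an elementary Higgs field of fixed length is (8) with

$$w(\theta)=e^{\alpha(\cos\theta-1)}.\tag{34}$$

Its Fourier coefficients $e^{-\alpha}I_j(\alpha)$ are positive. Moreover,

$$w(\zeta/\sqrt\alpha)-e^{-\zeta^2/2}=e^{-\zeta^2/2}\left[e^{\alpha q(\zeta/\sqrt\alpha)}-1\right].$$

The estimate that gave the first term of (19b) therefore proves (11), with $\kappa=\alpha$ and $\epsilon=1/\alpha$. The field $B=\sqrt\alpha\sin\theta$ satisfies (26). Local observables are now trigonometric polynomials multiplying the weight. They are generated by the replacement $w\to w\,(1+y_\ell e^{ij_\ell\theta_\ell})$, which preserves (19a) for small $y$. Hence Secs. II C and II D apply.

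We conclude that in every dimension $D\ge2$, for any fixed $M_0$ and all large $\beta$,

$$\hat m^2=\frac\alpha\beta\left[1+O\Big(\frac1\alpha+\frac{\sqrt\beta}{\alpha^2}\Big)\right]\qquad\text{if}\qquad C\beta^{1/4}(\ln\beta)^{1/2}\le\alpha\le M_0^2\beta.\tag{35}$$

Chatterjee and Yakir [11] prove exponential decay in this model at fixed $\alpha/\beta$ and large $\beta$. They indicate an extension to $\alpha\ge\beta/\ln\beta$, and they leave open how small $\alpha$ can be. They use free boundary conditions, whereas we use periodic ones. For the periodic state, (35) lowers the threshold by a power of $\beta$, and it also gives the value of the gap. The Gaussian scaling limits of [17] allow the mass to be a small negative power of $\beta$, but they concern convergence in law and do not give a gap for the lattice theory.

## IV. Conclusions

We have carried out the program of Ward–Takahashi identities and matching conditions with full control of errors in a four-dimensional gauge theory without elementary scalars. The matching between the elementary and composite descriptions is exact. The gauge boson is massive, no Goldstone boson remains in the gauge-invariant spectrum, and the relation between the mass and $F_\pi$ holds with a bounded error. The same expansion enlarges the known massive region of the lattice Higgs model.

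The result has three limitations.

1. The binding force is non-Abelian and is taken at infinite bare coupling. The fermions carry color, and we assign them no mass. The scalar stays at the cutoff even when the gauge boson is light, so (33c) does not test the continuum estimate $m_\sigma^2=2m_f^2$ of [4,5]. Near the continuum limit of the color force, vacuum alignment is expected to favor an unbroken gauge symmetry in staggered models of this kind [18].
2. We locate thresholds and narrow spectral peaks, but we do not prove that they are isolated poles.
3. The lower limit on $g$ in (1) arises from our bound on vortices, and we do not claim that it is optimal. Extending the result to all small $g$ at fixed $N$ remains open.
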